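\documentclass[11pt,a4paper,oneside]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\step}[2]{\smallbreak\noindent\underline{Step #1}: \emph{#2}}

\title{\textbf{Chaos and periodic orbits for the relativistic $N$-centre problem in space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the relativistic $N$-centre problem
$$
\frac{\rm d}{{\rm d}t}\left(\frac{m\dot x}{\sqrt{1-|\dot x|^2/c^2}}\right)=-\sum_{i=1}^N\frac{\kappa_i(x-\sigma_i)}{|x-\sigma_i|^{\alpha_i+2}}+\nabla W(x),\qquad x\in\R^n,
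$$
with $n\ge3$, $N\ge2$ and $\alpha_i\ge1$, so that Coulomb's law is included. Whatever the positions and strengths of the centres, we prove that every positive energy level carries infinitely many collision-free periodic solutions and an invariant measure of positive entropy. If at least one centre is of Coulomb type, almost every positive energy level has infinite entropy and carries infinitely many periodic solutions of bounded period.
\end{abstract}

\section{Introduction}\label{sec1}

The $N$-centre problem of classical mechanics,
\begin{equation}\label{classical}
m\ddot x=-\sum_{i=1}^N\frac{\kappa_i(x-\sigma_i)}{|x-\sigma_i|^3},
\end{equation}
is integrable for $N\le2$ and chaotic at positive energies for $N\ge3$. In the plane, chaotic orbits are found by minimizing the Jacobi length in homotopy classes, a method which Bolotin and Kozlov \cite{BK17} have extended to singularities of arbitrary order. In $\R^3$ the configuration space is simply connected, and much less is known. Knauf \cite{Kna02} constructed a symbolic dynamics for \eqref{classical} at large energies, and Bolotin and Negrini \cite{BN01} proved that the regularized flow has positive entropy at all non-negative energies. For non-Newtonian singularities, it is conjectured in \cite[Section 3]{BK17} that the planar theorem on chaos and collision-free periodic orbits remains true in space.

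This paper is concerned with the special-relativistic version of the problem,
\begin{equation}\label{rel}
\frac{\rm d}{{\rm d}t}\left(\frac{m\dot x}{\sqrt{1-|\dot x|^2/c^2}}\right)=\nabla V(x),\qquad
V(x)=\sum_{i=1}^N\frac{\kappa_i}{\alpha_i|x-\sigma_i|^{\alpha_i}}+W(x),
\end{equation}
on a prescribed energy level
\begin{equation}\label{energy}
mc^2\left(\frac1{\sqrt{1-|\dot x|^2/c^2}}-1\right)-V(x)=h.
\end{equation}
Boscaggin, Dambrosio and Mu\~noz-Hern\'andez \cite{BDM23} showed that such solutions are geodesics of the metric
\begin{equation}\label{jacobi}
g_h=c^{-2}(V+h)(V+h+2mc^2)\,|dx|^2 ,
\end{equation}
and obtained periodic solutions in the plane for $h>0$ and exponents larger than $1$. They left open the Coulomb exponent $1$, for which \eqref{jacobi} has a critical, inverse-square singularity. In the plane this case can be treated by the results of \cite{BK17}, and Baranzini and Canneori \cite{BC26} have recently given a symbolic description of the planar two-centre problem. In arbitrary dimension, Boscaggin, Feltrin and Papini \cite{BFP26} have found a periodic solution on negative energy levels for one perturbed Coulomb centre. For several centres in space, we know of no result beyond those inherited from an invariant plane.

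We treat the spatial problem with no symmetry or smallness assumption. For $n\ge3$, $N\ge2$, $\alpha_i\ge1$ and a large class of perturbations $W$, we prove the following (see Theorem \ref{main} for the precise statement).
\begin{itemize}
\item Every level $h>0$ carries infinitely many collision-free periodic solutions, and an invariant measure of positive entropy made of bounded collision-free solutions.
\item If some $\alpha_i$ equals $1$, almost every level $h>0$ has \emph{infinite} entropy and carries infinitely many periodic solutions of \emph{bounded period}.
\end{itemize}
Both conclusions hold for two Coulomb centres and every finite $c$, although the limit problem \eqref{classical} is then integrable. The second one reflects the fact that a relativistic particle can turn around a Coulomb centre arbitrarily many times, and come back, within a bounded time.

The paper is organized as follows. Section \ref{sec2} deals with a class of conformal metrics on $\R^n$ minus $N$ points. Homotopy classes are replaced by homology classes of loop spaces indexed by words, as in the theorem of Bott and Samelson \cite{BS53}, and we detect them by a variant of Chen's iterated integrals \cite{Che77}. The passage from loop space homology to entropy is the method of Gromov, Yomdin and Paternain \cite{Gro78,Yom87,Pat99}, which was also used in \cite{BN01}; the passage to closed geodesics is that of Gromoll and Meyer \cite{GM69}. Both methods require compactness, whereas a Coulomb centre gives an asymptotically cylindrical end, where the Palais--Smale condition fails (compare \cite{Tan00}). We deal with this in two ways. A blow-up in the spirit of McGehee \cite{McG74} shows that collisions carry no entropy. Moreover, our cohomology classes are supported away from the ends, so that they survive when the ends are capped off.

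In Section \ref{sec3} we apply these tools to \eqref{rel}. The main new estimate says that the min-max level of a word with $\nu$ consecutive half-turns around a Coulomb centre is $\pi\kappa_i\nu/c+O(1)$, uniformly in $\nu$ and locally uniformly in $h$. The leading term does not depend on the energy, while the derivative of the Jacobi length with respect to the energy is the physical time. A monotonicity argument in the style of Struwe \cite{Str90} then bounds the time for almost every $h$. The same proof applies to classical singularities of order at least $2$ and gives a partial answer to the conjecture of Bolotin and Kozlov, see Remark \ref{remBK}.

Finally, Section \ref{sec4} discusses the optimality of the assumptions and two points which remain open. In the presence of a Coulomb centre we do not prove that our measures have compact support, nor that the second conclusion holds for every $h>0$.

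\section{Geodesics of conformal metrics on a punctured space}\label{sec2}

Let $n\ge3$, $N\ge2$, let $\sigma_1,\dots,\sigma_N$ be distinct points of $\R^n$ and put $\Omega=\R^n\setminus\{\sigma_1,\dots,\sigma_N\}$. We consider a metric $g=\lambda^2|dx|^2$, with $\lambda\in C^\infty(\Omega)$ positive. Homology is taken with rational coefficients.

\subsection{The geometric setting: expanding and cylindrical ends}

Fix $R,r_0>0$ such that the closed balls of radius $r_0$ about the centres are pairwise disjoint and contained in $\{|x|<R\}$. The \emph{ends} of $\Omega$ are
$$
U_0=\{|x|>R\},\qquad U_i=\{0<|x-\sigma_i|<r_0\},\quad i=1,\dots,N.
$$
We use coordinates $(u,\omega)\in(0,+\infty)\times\Sp^{n-1}$, given by $x=Re^u\omega$ in $U_0$ and by $x=\sigma_i+r_0e^{-u}\omega$ in $U_i$. In each end
$$
g=F(u,\omega)\,(du^2+|d\omega|^2),\qquad F=r^2\lambda^2,
$$
where $r=|x|$ or $r=|x-\sigma_i|$, respectively. An end is \emph{expanding} if $\partial_uF>0$ on it. An end $U_i$ with $i\ge1$ is \emph{cylindrical} if $\partial_uF<0$ on it and $F$, as a function of $(r,\omega)$, extends smoothly to $r=0$ with a constant value $a_i^2$, where $a_i>0$. Throughout this section we assume:
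\begin{itemize}
\item[(G)] $\inf\lambda>0$, the end $U_0$ is expanding, and every other end is either expanding or cylindrical.
\end{itemize}
Then $g$ is complete, and (G) still holds if $r_0$ is decreased. We denote by $K$ the complement in $\Omega$ of the expanding ends. It is bounded, and it is compact if there are no cylindrical ends.

Along a geodesic parameterized by arc length $s$ we have, inside an end,
\begin{equation}\label{convex}
\frac{\rm d}{{\rm d}s}\Big(F\,\frac{{\rm d}u}{{\rm d}s}\Big)=\frac{\partial_uF}{2F}.
\end{equation}
So $u$ has no local maximum where $\partial_uF>0$, and no local minimum where $\partial_uF<0$. In particular, closed geodesics and geodesic arcs with endpoints in $K$ lie in $K$. Moreover, a geodesic through a point of an expanding end moves strictly monotonically into that end in one of the two time directions, and hence is not recurrent in that direction.

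A \emph{clock} is a positive function $\tau\in C^\infty(\Omega)$ which, in each cylindrical end, extends smoothly to $r=0$ as a function of $(r,\omega)$; it may vanish there. A clock is bounded on $K$. The length and the \emph{duration} of a curve $\gamma$ are
$$
\ell(\gamma)=\int_\gamma ds,\qquad T(\gamma)=\int_\gamma\tau\,ds .
$$
We denote by $\varphi^t$ the local flow on $\Omega\times\Sp^{n-1}$ which moves along geodesics with the time $dt=\tau\,ds$. By an \emph{invariant measure} we mean a $\varphi$-invariant Borel probability measure concentrated on orbits defined for all $t\in\R$. Its \emph{entropy} is the Kolmogorov--Sinai entropy of $\varphi^1$.

\subsection{The topological tool: words and cones}

Choose a unit vector $e$ orthogonal to $\sigma_2-\sigma_1$, and let $\Pi$ be the hyperplane through $\sigma_1$ and $\sigma_2$ orthogonal to $e$. Given $\varepsilon\in(0,\pi/4]$ and $j\in\{1,2\}$, let $C_j^\pm$ be the open cone of those $x$ for which $x-\sigma_j$ makes an angle smaller than $\varepsilon$ with $\pm e$. Cones of opposite signs lie on opposite sides of $\Pi$. We decrease $r_0$ so that, for $\varepsilon=\pi/4$ and hence for all $\varepsilon$,
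\begin{equation}\label{sep}
\begin{gathered}
\overline{U_1}\cap C_2^\pm=\overline{U_2}\cap C_1^\pm=\emptyset,\\
\text{no $U_i$ with $i\ge3$ meets cones of both signs.}
\end{gathered}
\end{equation}
We also fix a point $x_0\in\Pi$ and a closed ball $D\subset\Omega$ centred at $x_0$ which avoids the ends and all the cones.

Let $\mathcal P_y$ be the space of $H^1$ paths $[0,1]\to\Omega$ from $x_0$ to $y\in D$, and let $\Lambda$ be the space of $H^1$ loops $\R/\Z\to\Omega$. The \emph{level} of a curve is $\big(\int_0^1g(\gamma',\gamma')\big)^{1/2}$. It is at least the length, with equality for constant speed. A superscript $t$ will denote the subspace of curves of level at most $t$.

For each cone choose a continuous map $\Omega\to\R^{n-1}\cup\{\infty\}$ which depends only on $(x-\sigma_j)/|x-\sigma_j|$, equals $\infty$ outside the cone, and maps the corresponding spherical cap diffeomorphically onto $\R^{n-1}$. A \emph{word} is a sequence $w=(j_1,\dots,j_k)\in\{1,2\}^k$ with $k$ even. To its $l$-th letter we associate the cone with vertex $\sigma_{j_l}$ and sign $(-1)^l$, and the corresponding map $f_l$. We define
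$$
\Phi_w(\gamma,t_1,\dots,t_k)=\big(f_1(\gamma(t_1)),\dots,f_k(\gamma(t_k))\big)\in\R^{k(n-1)}\cup\{\infty\}=\Sp^{k(n-1)},
$$
where the value is $\infty$ as soon as one component is $\infty$. The times range over
\begin{align*}
\Delta&=\{0\le t_1\le\dots\le t_k\le1\}&&\text{if }\gamma\in\mathcal P_y,\\
\Delta&=\{t_1\le\dots\le t_k\le t_1+1\}/\Z&&\text{if }\gamma\in\Lambda,
\end{align*}
with $\Z$ acting by simultaneous translation. Cyclically consecutive cones are disjoint, and $x_0,y$ belong to no cone. Hence the continuous map $\Phi_w$ equals $\infty$ on $\partial\Delta$. For a homology class $z$ of degree $k(n-2)$ of $\mathcal P_y$ or $\Lambda$, we can thus define $\langle w,z\rangle\in\Q$ by
$$
(\Phi_w)_*\big(z\times[\Delta,\partial\Delta]\big)=\langle w,z\rangle\,[\Sp^{k(n-1)}].
$$
We say that $\gamma$ \emph{spells} $w$ if $\Phi_w(\gamma,\cdot)\not\equiv\infty$, that is, if $\gamma$ visits the $k$ cones in the prescribed order. A cycle $z$ with $\langle w,z\rangle\ne0$ must contain a curve which spells $w$.

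Next we construct dual cycles. Fix a unit vector $e'\perp e$, and let $\Sp^{n-2}$ be the unit sphere of $(e')^\perp$. The \emph{block} of $\nu$ half-turns around $\sigma_j$ is the following family of paths, with parameters $\theta_1,\dots,\theta_\nu\in\Sp^{n-2}$:
\begin{equation}\label{block}
\begin{gathered}
\xi\mapsto\sigma_j+\rho(\xi)\big(\cos(\pi\xi)\,e'+\sin(\pi\xi)\,\theta_l\big),\qquad l-1\le\xi\le l,\quad l=1,\dots,\nu,\\
\rho(\xi)=r_0\,(1+d(\xi))^{-2},\qquad d(\xi)=\min\{\xi,\nu-\xi\}.
\end{gathered}
\end{equation}
The endpoints are among the four points $\sigma_j\pm r_0e'$. We join these to $x_0$, once and for all, by smooth paths in $\Pi\cap\Omega$, which is connected because $n\ge3$. Each block thus becomes a family of loops at $x_0$.

Given a word $w$, divided into runs of equal letters which need not be maximal, we concatenate the corresponding blocks. This gives a cycle $z_w$ in $\Lambda$, parameterized by $(\Sp^{n-2})^k$. Appending the segment from $x_0$ to $y$ gives a cycle in $\mathcal P_y$, also denoted by $z_w$. All curves are reparameterized to have constant speed.

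A word is \emph{primitive} if it differs from each of its $k-1$ non-trivial cyclic rotations.

\begin{lemma}\label{dual}
Let $w,w'$ be words with $k$ letters. In $\mathcal P_y$, the number $\langle w,z_{w'}\rangle$ equals $\pm1$ if $w'=w$ and $0$ otherwise. In $\Lambda$, it equals $\pm1$ if $w'=w$ is primitive, and $0$ if $w'$ is not a cyclic rotation of $w$.
\end{lemma}

\begin{proof}
We have to compute the degree of $(\theta,t)\mapsto\Phi_w(z_{w'}(\theta),t)$, and we may use a parameterization in which the time intervals of the various pieces do not depend on $\theta$. Each curve consists of $k$ half-turns and of pieces which avoid the cones.

Suppose $\Phi_w\ne\infty$ at $(\theta,t)$. Then each $t_l$ falls in a half-turn. A half-turn stays on one side of $\Pi$, so it cannot contain two consecutive times. Since the times are ordered, they fall in $k$ distinct half-turns. Thus $t_l$ falls in the $l$-th half-turn for paths, and in the $(l+d)$-th one, for some $d\in\Z/k\Z$, for loops. By \eqref{sep}, this half-turn goes around $\sigma_{j_l}$. This proves the vanishing statements.

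In the remaining cases $w'=w$ and $d=0$. The set where $\Phi_w\neq\infty$ is then a product of $k$ open sets, with variables $(\theta_l,t_l)$, and $f_l$ maps the $l$-th factor diffeomorphically onto $\R^{n-1}$. Hence the degree is $\pm1$.
\end{proof}

\begin{lemma}\label{lengths}
Assume that $U_1$ is cylindrical.
\begin{enumerate}
\item The paths of the block of $\nu$ half-turns around $\sigma_1$ have length at most $\pi a_1\nu+C$, where $C$ depends only on $a_1$, $r_0$ and $\sup_{U_1}|\partial_r\sqrt F|$.
\item If $\lambda(x)|x-\sigma_1|\ge a_1$ in $\Omega$, every curve which spells $w$ has length at least $(\pi-2\varepsilon)\,a_1\,\#\{l<k:\ j_l=j_{l+1}=1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Along \eqref{block} we have $\sqrt F\le a_1+C'\rho$ and $|\rho'/\rho|=2/(1+d)$. So the speed is
$$
\sqrt F\,\sqrt{\pi^2+(\rho'/\rho)^2}\le\Big(a_1+\frac{C'r_0}{(1+d)^2}\Big)\Big(\pi+\frac{2}{\pi(1+d)^2}\Big)\le\pi a_1+\frac{C''}{(1+d)^2},
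$$
and $\int_0^\nu(1+d)^{-2}\,d\xi\le2$.

2. The length of an arc is at least $a_1$ times the length of its radial projection from $\sigma_1$ to the unit sphere. If $j_l=j_{l+1}=1$, the projection of $\gamma|_{[t_l,t_{l+1}]}$ joins two opposite caps of radius $\varepsilon$.
\end{proof}

\subsection{The main statement: closed geodesics and entropy}

\begin{proposition}\label{geom}
Assume {\rm(G)} and let $\tau$ be a clock. Then:
\begin{enumerate}
\item $g$ has infinitely many geometrically distinct closed geodesics;
\item $\varphi$ has an ergodic invariant measure of positive entropy, concentrated on orbits lying over $K$.
\end{enumerate}
\end{proposition}

Besides the variational principle for entropy \cite{Wal82}, we shall use the following classical results.
\begin{itemize}
\item[(M)] \cite[\S16]{Mil63}. In a complete manifold, suppose that $y$ is not conjugate to $x_0$ along any geodesic of length at most $L$. Then these geodesics are finite in number. For $t\le L$, the homotopy type of $\mathcal P_y^t$ changes only when $t$ reaches one of their lengths, by the attachment of one cell for each geodesic of that length.
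\item[(GM)] \cite{GM69,Kli78}. On a closed manifold, the energy of loops satisfies the Palais--Smale condition. If $L$ is a regular level below which the non-constant closed geodesics form finitely many critical circles, the dimension of $H_*(\Lambda^L,\Lambda^0)$ is at most the sum of the dimensions of their local homologies. If all iterates of a closed geodesic lie on isolated critical circles, the total dimension of their local homology is bounded independently of the iterate.
\item[(Y)] \cite{Yom87}. If $\psi$ is a $C^\infty$ diffeomorphism of a closed manifold and $Y$ is a compact smooth submanifold, then $\limsup_{j\to+\infty} j^{-1}\log{\rm Vol}(\psi^jY)$ does not exceed the topological entropy of $\psi$.
\item[(A)] \cite{Abr59,Tot66}. If a flow with time $\varsigma$ has an ergodic invariant probability measure $\mu$, and $\vartheta>0$ is integrable, then the flow with time $dt=\vartheta\,d\varsigma$ has the ergodic invariant measure $\vartheta\mu/\int\vartheta\,d\mu$, whose entropy is that of $\mu$ divided by $\int\vartheta\,d\mu$.
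\end{itemize}
Two lemmas make these results applicable. For $\delta,S>0$, let $\mathcal N_\delta(S,y)$ be the number of geodesics $\gamma$ from $x_0$ to $y$ such that $T(\gamma)+\delta\,\ell(\gamma)\le S$.

\begin{lemma}\label{entropy}
Suppose that, for some $\delta,\eta>0$,
$$
\limsup_{S\to+\infty}\frac1S\log\int_D\mathcal N_\delta(S,y)\,dy>\eta .
$$
Then $\varphi$ has an ergodic invariant measure of entropy larger than $\eta$, concentrated on orbits lying over $K$.
\end{lemma}

\begin{proof}
\step{1}{a smooth flow on a closed manifold.}
With the time $d\varsigma=(\tau+\delta)\,ds$, the geodesic equations for $(x,v)\in\Omega\times\Sp^{n-1}$ read
$$
x'=\frac{v}{\lambda(\tau+\delta)},\qquad v'=\frac{\nabla\log\lambda-\langle\nabla\log\lambda,v\rangle v}{\lambda(\tau+\delta)}.
$$
In a cylindrical end, setting $G=\sqrt F\,(\tau+\delta)$, they become
\begin{equation}\label{blow}
Gr'=r\langle v,\omega\rangle,\qquad G\omega'=v-\langle v,\omega\rangle\omega,\qquad Gv'=b-\langle b,v\rangle v,
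\end{equation}
where
$$
b=r\nabla\log\lambda=-\omega+\tfrac12(r\,\partial_r\log F)\,\omega+\tfrac12\nabla_\omega\log F .
$$
This system is smooth up to $r=0$, where $G>0$ and $b=-\omega$. On the invariant set $r=0$, the product $\langle v,\omega\rangle$ is constant and $\omega,v$ rotate together in the plane which they span. Every orbit there is thus periodic or stationary.

Let $\widehat K$ be the compact manifold with boundary obtained from $K$ by adding the collars $0<u\le1$ of the expanding ends and the spheres $r=0$ of the cylindrical ones. Multiply the vector field by a smooth function $\chi(x)\ge0$ which equals $1$ on $K$ and vanishes for $u\ge1/2$ in the expanding ends. Now double $\widehat K$ along its boundary, using across each sphere $r=0$ a coordinate $\zeta$ with $r=\zeta^2$. The first equation in \eqref{blow} becomes $2G\zeta'=\zeta\langle v,\omega\rangle$, and all other coefficients are smooth functions of $(\zeta^2,\omega,v)$. We obtain a $C^\infty$ flow $\psi^\varsigma$ on the product of the double with $\Sp^{n-1}$, which is a closed manifold.

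\step{2}{the entropy of $\psi$.}
Let $Y=\{x_0\}\times\Sp^{n-1}$, in the first copy. A geodesic from $x_0$ to $y\in D$ stays in $K$, so it is the projection of an orbit of $\psi$ starting on $Y$. We apply the area formula to the map which sends $(v,\varsigma)\in\Sp^{n-1}\times[0,S]$ to the base point of $\psi^\varsigma(x_0,v)$. It gives
$$
\int_D\mathcal N_\delta(S,y)\,dy\le C\int_0^S{\rm Vol}(\psi^\varsigma Y)\,d\varsigma\le C'\sum_{0\le j\le S}{\rm Vol}(\psi^jY).
$$
By (Y) and the variational principle, the flow $\psi$ has an ergodic invariant probability measure $\mu$ of entropy larger than $\eta$.

\step{3}{back to $\varphi$.}
On the invariant set $\{r=0\}\cup\{\chi=0\}$ all orbits are periodic or stationary. Since $\mu$ is ergodic with positive entropy, it gives no mass to this set. The complement consists of two symmetric invariant parts, and we may assume that $\mu$ is concentrated on the one in the first copy. Almost every orbit is recurrent in both time directions, so by \eqref{convex} it avoids the expanding ends. Hence it lies over $K$, where $\chi=1$.

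On such orbits, $\varphi$ is the time change of $\psi$ by $\vartheta=\tau/(\tau+\delta)\in(0,1)$. By Birkhoff's theorem, the integral of $\vartheta$ diverges in both time directions along almost every orbit, so these orbits are defined for all $t\in\R$. We conclude by (A), since $\int\vartheta\,d\mu\le1$.
\end{proof}

The second lemma is stated for families of metrics, as needed in Section \ref{sec3}.

\begin{lemma}\label{closing}
Let $g_h$, with $h$ in a compact interval $J$, be a smooth family of uniformly equivalent metrics satisfying {\rm(G)} with the same ends and the same types of ends. Given $L>0$, there are a relatively compact open set $O\subset\Omega$, which may be taken to contain any given compact set, and a smooth family of metrics $\widetilde g_h$ on $\Sp^n=\R^n\cup\{\infty\}$, equal to $g_h$ on $O$, with the following properties.
\begin{enumerate}
\item Every non-constant closed geodesic of $\widetilde g_h$ of length at most $L$ lies in $O$. So does every loop through $x_0$ of $g_h$-length at most $L$.
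\item Let $\widetilde\Lambda_h^t$ be the space of loops in $\Sp^n$ of $\widetilde g_h$-level at most $t$, and let $w$ contain both letters. The map equal to $\Phi_w$ for loops in $O$, and to $\infty$ for all other loops, is continuous on $\big(\bigcup_{h\in J}\widetilde\Lambda_h^L\big)\times\Delta$.
\end{enumerate}
In particular, $\langle w,\cdot\rangle$ is defined on the homology of $\bigcup_h\widetilde\Lambda_h^L$.
\end{lemma}

\begin{proof}
Let $\Omega(u_1)$ denote $\Omega$ minus the parts $u\ge u_1$ of all the ends. Consider a loop of $g_h$-length at most $L$ which spells a word containing both letters. It meets cones of both signs and has bounded Euclidean length, so it lies in a fixed bounded set. By \eqref{sep}, it is not contained in any $U_i$ with $i\ge1$. Hence it meets a fixed compact subset of $\Omega$.

By completeness, there is $u_*$ such that all these loops, and all loops through $x_0$ of length at most $L$, lie in $\Omega(u_*)$. Take $u_1>u_*$ so large that crossing the region $0\le u\le u_1$ of any end requires length larger than $L$, and put $O=\Omega(u_1)$.

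The loops contained in $O$ and the loops not contained in $\overline{\Omega(u_*)}$ form two open sets covering $\bigcup_h\widetilde\Lambda_h^L$, and $\Phi_w=\infty$ on their intersection. So statement 2 holds for any $\widetilde g_h$ equal to $g_h$ on $O$.

Let $\chi(u)$ be smooth and non-decreasing, equal to $0$ for $u\le u_1$ and to $1$ for $u\ge u_1+1$. In each end we replace $F$ by $\widetilde F=(1-\chi)F+\chi G$, where
$$
G=\beta e^{-2u}\ \text{ (cylindrical ends)},\qquad G=\frac{B^2}{\cosh^2(u-u_1-3)}\ \text{ (expanding ends)}.
$$
We take $\beta>0$ small and $B>L$ large, so that on $[u_1,u_1+1]$ we have $G\le F$ in the first case and $G\ge F$ in the second, for all $h$. For $u\ge u_1+1$ the new metric is flat, or round of radius $B$, and it extends smoothly to the point $u=+\infty$. Since
$$
\partial_u\widetilde F=(1-\chi)\partial_uF+\chi G'+\chi'(G-F),
$$
we have $\partial_u\widetilde F<0$ throughout a cylindrical end, and $\partial_u\widetilde F>0$ for $u<u_1+3$ in an expanding one.

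Let $\gamma$ be a non-constant closed geodesic of $\widetilde g_h$ of length at most $L$. If $\gamma$ reaches $u\ge u_1$ in a cylindrical end, it stays in $u>0$, and $u$ has a minimum along $\gamma$. This contradicts \eqref{convex}. If $\gamma$ enters an expanding end, then by \eqref{convex} it reaches $u\ge u_1+3$. The distance from there to $u=u_1+1$ is larger than $B$. So $\gamma$ stays in the round region and has length at least $2\pi B>L$, again a contradiction. Hence $\gamma\subset O$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{geom}]
We divide every word into single letters. Then the curves of $z_w$ have level at most $Ck$, with $C$ independent of $w$ and of $y\in D$.

1. For even $k\ge4$, fewer than $2^{k/2+1}$ words with $k$ letters fail to be primitive. So there are at least $2^{k-1}/k$ primitive words, none of which is a rotation of another. Each of them contains both letters. Apply Lemma \ref{closing} to the single metric $g$, with $L=Ck+1$. By Lemma \ref{dual}, the corresponding cycles $z_w$ are linearly independent in $H_{k(n-2)}(\widetilde\Lambda^t)$ for $Ck\le t\le L$. If $k(n-2)>n$, they remain so relative to $\widetilde\Lambda^0=\Sp^n$.

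Suppose that $g$ has only finitely many geometrically distinct closed geodesics. By Lemma \ref{closing}, the non-constant closed geodesics of $\widetilde g$ of length at most $L$ are iterates of these, and so they form $O(k)$ critical circles. Local homology depends only on the metric near the geodesic. By (GM), its dimension is therefore bounded independently of the circle and of $k$. Choosing a regular level $t\in(Ck,L)$, we get $2^{k-1}/k=O(k)$, which is false.

2. By Lemma \ref{dual}, $\dim H_{k(n-2)}(\mathcal P_y^{Ck})\ge2^k$. By Sard's theorem and (M), for almost every $y\in D$ there are at least $2^k$ geodesics from $x_0$ to $y$ of length at most $Ck$. They lie in $K$, so that
$$
\mathcal N_1\big((1+\sup\nolimits_K\tau)\,Ck,\,y\big)\ge2^k .
$$
The conclusion follows from Lemma \ref{entropy}.
\end{proof}

\section{Periodic solutions and entropy for the relativistic $N$-centre problem}\label{sec3}

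We now consider equation \eqref{rel} in $\Omega=\R^n\setminus\{\sigma_1,\dots,\sigma_N\}$, where $m,c>0$, the centres are distinct, $\kappa_i>0$ and $\alpha_i\ge1$. The function $W\in C^\infty(\R^n)$ is required to satisfy:
\begin{itemize}
\item[(W1)] $W(x)\ge0$ for every $x\in\R^n$;
\item[(W2)] $\liminf_{|x|\to+\infty}\langle\nabla W(x),x\rangle\ge0$.
\end{itemize}
These conditions hold for $W\equiv0$ and for every non-negative $W$ with compact support, however large. We call $\sigma_i$ a \emph{Coulomb centre} if $\alpha_i=1$. Solutions take values in $\Omega$, so they are collision-free. The \emph{entropy of the level} \eqref{energy} is the supremum of the entropies of its invariant measures, with respect to the physical time $t$.

\begin{theorem}\label{main}
Let $n\ge3$, $N\ge2$, and assume {\rm(W1)}, {\rm(W2)}. Then, for every $h>0$:
\begin{enumerate}
\item equation \eqref{rel} has infinitely many geometrically distinct periodic solutions of energy $h$;
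\item the level $h$ carries an ergodic invariant measure of positive entropy, concentrated on bounded solutions defined for all times; its support is compact if there is no Coulomb centre.
\end{enumerate}
If there is at least one Coulomb centre, then, for almost every $h>0$:
\begin{enumerate}\setcounter{enumi}{2}
\item there is a sequence of geometrically distinct periodic solutions of energy $h$ whose periods are bounded and whose distances from the set of Coulomb centres tend to zero;
\item the level $h$ has infinite entropy.
\end{enumerate}
\end{theorem}

\begin{remark}
If $W\equiv0$ and the centres are coplanar, as is always the case for $N\le3$, statements 1 and 2 also follow from the planar results of \cite{BK17}. In general no invariant plane exists. We have not found statements 3 and 4 in the literature, even in the plane.
\end{remark}

We first check that the theory of Section \ref{sec2} applies. For $h>0$, put $\mathfrak E=h+mc^2$ and
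$$
\lambda_h=\frac1c\sqrt{(V+\mathfrak E)^2-m^2c^4},\qquad\tau_h=\frac{V+\mathfrak E}{c^2\lambda_h^2},
$$
so that $g_h=\lambda_h^2|dx|^2$ is the metric \eqref{jacobi}. The first part of the next lemma is the Maupertuis principle of \cite{BDM23}.

\begin{lemma}\label{maup}
Let $J\subset(0,+\infty)$ be a compact interval and let $h\in J$.
\begin{enumerate}
\item The solutions of energy $h$ are the geodesics of $g_h$, with the time $dt=\tau_h\,ds$. Moreover,
\begin{equation}\label{dh}
0<\tau_h=\partial_h\log\lambda_h\le1/h .
\end{equation}
\item The metrics $g_h$ satisfy {\rm(G)}, with $R$ and $r_0$ independent of $h$, and $\tau_h$ is a clock. The end $U_i$ is expanding if $\alpha_i>1$. If $\alpha_i=1$, it is cylindrical with $a_i=\kappa_i/c$, the function $F$ is smooth in $(h,r,\omega)$ up to $r=0$, and $\lambda_h(x)|x-\sigma_i|\ge a_i$ in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
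1. In terms of the momentum $p=m\dot x/\sqrt{1-|\dot x|^2/c^2}$, the energy level is $|p|=\lambda_h(x)$, and on it $\dot x=c^2p/(V+\mathfrak E)$ and $\dot p=\nabla V$. With $dt=\tau_h\,ds$ these equations become $dx/ds=p/\lambda_h^2$ and $dp/ds=\nabla\log\lambda_h$, which are the equations of unit speed geodesics. Formula \eqref{dh} follows from $V\ge0$ and
$$
2\,\partial_h\log\lambda_h=(V+h)^{-1}+(V+h+2mc^2)^{-1}.
$$

2. We have $\lambda_h^2\ge2mh$. If $r$ denotes the distance from any fixed point, then
\begin{equation}\label{virial}
\frac{c^2}{2r}\,\partial_r(r^2\lambda_h^2)=(V+\mathfrak E)\,(V+\mathfrak E+r\,\partial_rV)-m^2c^4 .
\end{equation}
For $r=|x|$ large, both factors exceed $mc^2+h/2$ by (W1) and (W2). So $U_0$ is expanding.

Near $\sigma_i$, write $V=\kappa_i/(\alpha_ir^{\alpha_i})+V_i$, with $V_i\ge0$ smooth. As $r\to0$, the first factor in \eqref{virial} tends to $+\infty$. The second tends to $-\infty$ if $\alpha_i>1$, and to $\mathfrak E+V_i(\sigma_i)>0$ if $\alpha_i=1$. This gives the required sign of $\partial_uF=-r\,\partial_rF$. All these limits are uniform for $h\in J$. If $\alpha_i=1$, then
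$$
c^2F=\big(\kappa_i+r(\mathfrak E+V_i)\big)^2-m^2c^4r^2,\qquad\tau_h=\frac{r\big(\kappa_i+r(\mathfrak E+V_i)\big)}{c^2F}
$$
are smooth up to $r=0$. Finally, $c\lambda_h\ge V+h\ge\kappa_i/|x-\sigma_i|$ in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statements 1 and 2 follow from Lemma \ref{maup} and Proposition \ref{geom}, since $K$ is compact when there is no Coulomb centre.

For statements 3 and 4, we label the centres so that $\alpha_1=1$, and put $a=\kappa_1/c$. It is enough to work in a fixed compact interval $J\subset(0,+\infty)$. By \eqref{dh}, the metrics $g_h$, $h\in J$, are uniformly equivalent.

\step{1}{words whose level hardly depends on the energy.}
Let $\nu\ge3$ be odd, and use cones of aperture $\varepsilon=1/(2\nu)$. Writing $1^\nu$ for $\nu$ repetitions of the letter $1$, consider the primitive word $w_\nu=1^\nu2$. For an integer $b\ge1$, consider also the set $\mathcal W_{\nu,b}$ of the $\nu^b$ words
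$$
\big(1^{\nu_1}\,2\,1^{\nu+1-\nu_1}\,2\big)\cdots\big(1^{\nu_b}\,2\,1^{\nu+1-\nu_b}\,2\big),\qquad\nu_1,\dots,\nu_b\in\{1,\dots,\nu\}.
$$
Each of them has $b(\nu+3)$ letters and $b(\nu-1)$ pairs of consecutive letters equal to $1$. We build the cycles $z_w$ from maximal runs.

By Lemmas \ref{lengths} and \ref{maup}, there is a constant $C$, \emph{independent of $\nu$, $b$, $h\in J$ and $y\in D$}, such that the following holds for the metric $g_h$. If $w\in\mathcal W_{\nu,b}$, then
\begin{equation}\label{window}
\begin{aligned}
&\text{the curves of $z_w$ have level at most }b(\pi a\nu+C),\\
&\text{the curves which spell $w$ have level at least }b(\pi a\nu-C).
\end{aligned}
\end{equation}
The same holds for $w_\nu$, with $b=1$. This constant $C$ is kept fixed in the rest of the proof.

\step{2}{a min-max level for loops, and its derivative.}
Let $\nu$ be so large that $\pi a\nu>C$, and apply Lemma \ref{closing} with $L=\pi a\nu+C+1$. Define
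$$
\ell_\nu(h)=\inf\big\{t\le L:\ \langle w_\nu,\cdot\rangle\text{ does not vanish on }H_{(\nu+1)(n-2)}(\widetilde\Lambda_h^t)\big\}.
$$
By Lemma \ref{dual} and \eqref{window},
\begin{equation}\label{bounded}
|\ell_\nu(h)-\pi a\nu|\le C,\qquad h\in J .
\end{equation}
Let $E_h(\gamma)$ be the $\widetilde g_h$-level of a loop $\gamma$. Since $\widetilde g_h$ is a smooth family on a closed manifold, $|\partial_hE_h|\le C_\nu E_h$ for some constant $C_\nu$. Hence $\ell_\nu$ is Lipschitz continuous.

We claim that, if $\ell_\nu$ is differentiable at an interior point $h$ of $J$, then $g_h$ has a closed geodesic $\gamma$ with
\begin{equation}\label{claim}
\ell(\gamma)=\ell_\nu(h),\qquad T(\gamma)\le\ell_\nu'(h).
\end{equation}
Let $\mathcal K$ be the compact set of closed geodesics of $\widetilde g_h$ at level $\ell_\nu(h)$. They lie in $O$ and have constant speed, so \eqref{dh} gives $\partial_hE_h(\gamma)=T(\gamma)$ on $\mathcal K$.

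Suppose that the claim fails. Then there is $\Theta>\ell_\nu'(h)$ such that $T>\Theta$ on $\mathcal K$; this includes the case $\mathcal K=\emptyset$. By continuity, there is a neighbourhood $\mathcal U$ of $\mathcal K$ on which $\partial_hE_{h'}>\Theta$ for all $h'$ near $h$. The deformation lemma provides $\delta\in(0,1)$ and a deformation of $\widetilde\Lambda_h^{\ell_\nu(h)+\delta}$ which does not increase $E_h$ and ends in $\widetilde\Lambda_h^{\ell_\nu(h)-\delta}\cup\mathcal U$.

For $\delta'\in(0,\delta)$, take a cycle in $\widetilde\Lambda_h^{\ell_\nu(h)+\delta'}$ which pairs non-trivially with $w_\nu$, and deform it. On the resulting cycle, for $h'<h$ close to $h$ independently of $\delta'$, we have
$$
E_{h'}\le\max\big\{\ell_\nu(h)-\delta+O(h-h'),\ \ell_\nu(h)+\delta'-\Theta(h-h')\big\}.
$$
Letting $\delta'\to0$, we get $\ell_\nu(h')\le\ell_\nu(h)-\Theta(h-h')$ for $h'<h$ close to $h$. Thus $\ell_\nu'(h)\ge\Theta$, a contradiction.

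\step{3}{proof of statement 3.}
By \eqref{claim}, $\ell_\nu'>0$ almost everywhere. By \eqref{bounded}, $\int_J\ell_\nu'\,dh\le2C$. Fatou's lemma then gives $\liminf_\nu\ell_\nu'(h)<+\infty$ for almost every $h\in J$.

For such $h$, \eqref{claim} provides a sequence of closed geodesics whose durations are bounded and whose lengths tend to $+\infty$. They are periodic solutions with bounded periods, along which the mean value of $\tau_h$ tends to zero. They lie in $K$, and $\tau_h$ is bounded away from zero on compact subsets of $\Omega$. Hence their distances from the set of Coulomb centres tend to zero. In particular, a subsequence consists of geometrically distinct solutions.

\step{4}{min-max levels for paths, and their derivatives.}
Fix $\nu$ and $b$, and put $M=\nu^b$ and $L=b(\pi a\nu+C)$. Let $\mathcal P_{y,h}^t$ denote the sublevels of $\mathcal P_y$ for $g_h$. For $i=1,\dots,M$, let $\ell_i(h,y)$ be the infimum of those $t$ for which the linear map
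$$
H_{b(\nu+3)(n-2)}(\mathcal P_{y,h}^t)\to\Q^M,\qquad z\mapsto\big(\langle w,z\rangle\big)_{w\in\mathcal W_{\nu,b}},
$$
has rank at least $i$. By Lemma \ref{dual} and \eqref{window}, we have $L-2Cb\le\ell_i\le L$. By \eqref{dh}, $\ell_i$ is non-decreasing and Lipschitz continuous in $h$. Therefore
\begin{equation}\label{sum}
\int_J\sum_{i=1}^M\partial_h\ell_i(h,y)\,dh\le2CbM,\qquad y\in D .
\end{equation}

Call $(h,y)$ \emph{regular} if $y$ is not conjugate to $x_0$ for $g_h$. The non-regular pairs form a $\sigma$-compact set, which is null by the theorems of Sard and Fubini. Let $(h,y)$ be regular, with $h$ interior to $J$, and suppose that all the functions $\ell_i(\cdot,y)$ are differentiable at $h$. We claim that there are $M$ distinct $g_h$-geodesics $\gamma_1,\dots,\gamma_M$ from $x_0$ to $y$ with
\begin{equation}\label{fast}
\ell(\gamma_i)=\ell_i(h,y)\le L,\qquad T(\gamma_i)=\partial_h\ell_i(h,y).
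\end{equation}

Indeed, the finitely many $g_h$-geodesics from $x_0$ to $y$ of length at most $L+2$ are non-degenerate, so they continue smoothly to nearby energies $h'$. By compactness, for $h'$ near $h$ these continuations include all $g_{h'}$-geodesics from $x_0$ to $y$ of length at most $L+1$. By (M), the rank of the above map jumps at a level $t$ by at most the number of geodesics of length $t$. So, for each such $h'$, we can assign to the indices $i$ distinct continuations, of lengths $\ell_i(h',y)$.

Along a suitable sequence $h'\to h$, $h'\neq h$, this assignment does not change. Passing to the limit in the lengths and in their difference quotients, we find distinct geodesics $\gamma_i$ with $\ell(\gamma_i)=\ell_i(h,y)$, such that $\partial_h\ell_i(h,y)$ is the derivative of the length of the continuation of $\gamma_i$. Since $\gamma_i$ is a geodesic with fixed endpoints, this derivative is $\int_{\gamma_i}\partial_h\log\lambda_h\,ds=T(\gamma_i)$. This proves \eqref{fast}.

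\step{5}{proof of statement 4.}
Fix $A>0$ and $\nu$. Call $(h,y)$ \emph{$b$-bad} if fewer than $M/2$ geodesics of $g_h$ from $x_0$ to $y$ satisfy both $\ell\le L$ and $T\le Ab$. This is a Borel condition. If \eqref{fast} holds at a $b$-bad pair, then $\sum_i\partial_h\ell_i>AbM/2$ there. By \eqref{sum}, for almost every $y$ the $b$-bad values of $h$ have measure at most $4C/A$.

Let $J_b$ be the set of $h\in J$ for which the $b$-bad points $y$ fill more than half of $D$. By Fubini's theorem, $|J_b|\le8C/A$. The set $J_\infty$ of those $h$ which belong to $J_b$ for all large $b$ then also has measure at most $8C/A$.

Let $h\in J\setminus J_\infty$, and take $\delta=1/\nu$. A geodesic with $\ell\le L$ and $T\le Ab$ satisfies $T+\delta\ell\le b(A+\pi a+C)$. Hence, for infinitely many $b$,
$$
\int_D\mathcal N_\delta\big(b(A+\pi a+C),y\big)\,dy\ge\frac{|D|}4\,\nu^b .
$$
By Lemma \ref{entropy}, the entropy of the level $h$ is at least
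$$
\frac{\log\nu}{A+\pi a+C}.
$$
Given $\eta>0$, we can choose $\nu$ so that this number exceeds $\eta$. So the set of $h\in J$ whose level has entropy at most $\eta$ has outer measure at most $8C/A$. As $A$ is arbitrary, this set is null. Letting $\eta$ range over the positive integers completes the proof.
\end{proof}

\begin{remark}
For the pure Coulomb problem, that is, $W\equiv0$ and all $\alpha_i=1$, statements 1 and 2 hold for every $h>-h_*$, for some $h_*\in(0,mc^2)$. They thus cover a range of bound states.

Indeed, for $h=0$ and $r=|x|$, the right-hand side of \eqref{virial} equals $mc^2\sum_i\kappa_i/r+O(r^{-2})$. So there are $R$ and $h_*$ such that, for $-h_*<h\le0$, it is positive on $R\le|x|\le R+1$, while $V+h>0$ on $|x|\le R+1$. Replace $F$ in $U_0$ by $(1-\chi)F+\chi Be^{2u}$, where $\chi(u)$ increases from $0$ to $1$ inside this shell and $B$ is large, and extend $\tau_h$ from $|x|\le R$ to a smooth positive function. The ends $U_i$ are still cylindrical, because $\mathfrak E>0$. So (G) holds, and Proposition \ref{geom} gives orbits in $K$, where nothing has been changed.
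\end{remark}

\begin{remark}\label{remBK}
Theorem \ref{main} also holds for the classical equation
$$
\ddot x=\nabla V(x),\qquad V(x)=\sum_{i=1}^N\frac{m_i}{|x-\sigma_i|^{\beta_i}}+W(x),\qquad m_i>0,\quad\beta_i\ge2,
$$
where the centres with $\beta_i=2$ take the place of the Coulomb centres. Here $\lambda_h^2=2(V+h)$ and $\tau_h=\lambda_h^{-2}=\partial_h\log\lambda_h$, while \eqref{virial} is replaced by
$$
\frac1{2r}\,\partial_r(r^2\lambda_h^2)=2(V+h)+r\,\partial_rV .
$$
This is positive for $r=|x|$ large. Near $\sigma_i$ it is negative if $\beta_i>2$ and positive if $\beta_i=2$. In the latter case $F=2m_i+2r^2(h+V_i)$. Hence Lemma \ref{maup} holds with $a_i=\sqrt{2m_i}$, and the proof of the theorem uses nothing else.

For these exponents, the topological condition of Bolotin and Kozlov \cite{BK17} is exactly $N\ge2$. Thus, under (W1), (W2) and for $h>0$, we obtain the compact chaotic set and the infinitely many collision-free periodic orbits which they conjectured in $\R^3$, when all $\beta_i>2$. When some $\beta_i=2$, we obtain the same conclusions except for the compactness of the chaotic set. Orders $\beta_i<2$ are not covered.
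\end{remark}

\section{Remarks on the optimality of the assumptions}\label{sec4}

Neither the condition $N\ge2$ nor the presence of a Coulomb centre in statements 3 and 4 can be dropped from Theorem \ref{main}.

\begin{proposition}\label{optimal}
Let $h>0$.
\begin{enumerate}
\item If $N=1$, $\alpha_1=1$ and $W\equiv0$, the level $h$ carries no invariant measure, and in particular no periodic solution.
\item If {\rm(W1)}, {\rm(W2)} hold and all $\alpha_i>1$, the level $h$ has finite entropy, and all its periodic solutions lie in a fixed compact subset of $\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. With $r=|x-\sigma_1|$ we have $V+r\,\partial_rV=0$. So the right-hand side of \eqref{virial} is $(V+\mathfrak E)\mathfrak E-m^2c^4>0$ for all $r>0$. By \eqref{convex}, applied with $u=\log r$, the quantity $F\,du/ds$ is strictly increasing along every solution. No solution is therefore recurrent.

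2. All ends are expanding, so $K$ is compact. By \eqref{convex} and Poincar\'e's recurrence theorem, every invariant measure is concentrated on the compact set of orbits which stay over $K$. This set contains all periodic orbits. On it, the time-one map is the restriction of a smooth map, and hence it has finite topological entropy.
\end{proof}

\begin{remark}
Statement 4 shows that the non-relativistic limit is singular. For two Coulomb centres in $\R^3$ and $W\equiv0$, the limit equation \eqref{classical} is Euler's integrable problem, whose levels of large energy have zero entropy \cite{Kna02}. For every finite $c$, in contrast, almost every positive level of \eqref{rel} has infinite entropy.
\end{remark}

\begin{remark}
Two questions remain open when there is a Coulomb centre. The first is whether statements 3 and 4 hold for every $h>0$; the exceptional null set comes only from the differentiation with respect to $h$. The second is whether the measure in statement 2 can be chosen with compact support. Almost every orbit of our measures is bounded and never collides, but it might come arbitrarily close to a Coulomb centre. In the plane this is excluded by the minimality of the orbits \cite{BK17,BC26}, a property which min-max geodesics in space do not have.
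\end{remark}

\end{document}
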